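# Stokes operators of arbitrary irregular singular points via generic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the analytic classification invariants of an irregular singular point of a linear differential system through the limit monodromy of a generic Fuchsian deformation. The formal type is arbitrary: it may be resonant, ramified and have several levels. This answers the question of Arnold and Ramis for all formal types. For Poincaré rank $k$, the monodromy eigenspaces converge to the multisummed solutions at the levels not less than $(k+1)/2$. At the lower levels appropriate eigenflags converge, while the eigenspaces themselves may collapse. The limit subspaces and the total monodromy determine the system up to meromorphic equivalence.

## 1. Introduction

**Definition.** Consider a system
$$t^N\dot z=A(t)z,\qquad z\in\mathbb C^n,\quad N=k+1\ge2,\tag{1}$$
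with $A$ holomorphic near $0$. Its singular point is called *nonresonant* if the eigenvalues of $A(0)$ are distinct, and *resonant* otherwise.

**Definition.** Two systems (1) are *meromorphically equivalent* if they are related by a change $z=\Gamma(t)\tilde z$ with $\Gamma$ meromorphic at $0$ and $\det\Gamma\not\equiv0$.

**Remark 1.** Every system (1) has a formal fundamental matrix
$$\widehat Y=\widehat F(t)\,t^LU\,t^Je^{Q(t)},\qquad Q=\operatorname{diag}(q_1I_{n_1},\dots,q_sI_{n_s})\tag{2}$$
(see [13] and [14, §1.2]). Here:

- $\widehat F$ is an invertible formal Laurent series;
- $L$ is a constant diagonal matrix with entries in $[0,1)$, and $U$ is constant and invertible;
- $J$ is constant and commutes with $Q$;
- the $q_j$ are distinct polynomials in $t^{-1/m}$ without constant terms, of degree at most $k$ in $1/t$.

The series $\widehat F$ usually diverges. It can be summed in sectors, and the resulting fundamental matrices differ by constant *Stokes matrices*. Together with the formal data, these classify the systems (1). The degrees of the differences $q_h-q_j$ are called the *levels* of the singular point.

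**Example 1.** A nonresonant point has $m=1$, $L=0$, $n_j=1$ and the single level $k$. A resonant point may have several levels, which may be fractional.

Let us split the singular point by a deformation
$$p(t,\varepsilon)\dot z=A(t,\varepsilon)z,\qquad p(t,\varepsilon)=\prod_{l=0}^{k}(t-\alpha_l(\varepsilon)),\tag{$1_\varepsilon$}$$
with distinct $\alpha_l(\varepsilon)\to0$. The perturbed system is Fuchsian, and its monodromy operator $M_l$ at $\alpha_l$ distinguishes invariant subspaces of solutions. Can the Stokes data be recovered from these as $\varepsilon\to0$?

Our main result is a positive answer for every formal type. Group the exponents $q_j$ into clusters, putting two of them together if their difference has degree less than $N/2$. For a generic deformation of a system in reduced form (Subsection 2.2) we prove the following.

1. The invariant subspace of $M_l$ that corresponds to a cluster converges to the corresponding block of the multisummed solution. Inside a cluster an appropriate eigenflag converges (Theorem 2).
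2. These limits and the total monodromy form a complete system of meromorphic invariants (Theorem 3).
3. The threshold $N/2$ is sharp. Below it two eigenlines may tend to the same line, so the convergence of eigenbases known in the nonresonant case fails in general (Theorem 4).

The results are stated in Section 2. Theorem 2 is proved in Section 3, and Theorems 3 and 4 in Section 4.

The approach is that of A. Glutsuk's work on saddle-nodes [1]. There, canonical objects at the perturbed singular points are continued to domains of fixed size by invariant cone fields. Their limits are then identified by compactness and uniqueness. In Section 4 of [1] a separatrix is obtained as an intersection of two unstable manifolds, and we obtain an eigenspace as an intersection of two flags. The additional difficulty here is that the paths along which the cones are invariant depend on the level. We overcome it by cutting the sector around $\alpha_l$ into two halves, each of which is convex in the complex time of every level. The block diagonalization by integral equations in Subsection 3.4 is the classical technique of Hukuhara and Sibuya [17].

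The question was raised by V. I. Arnold in 1984 [5] and by J.-P. Ramis in 1988 [6]. Hypergeometric and related families were studied by Ramis, A. Duval and C. Zhang [6–8]. Glutsuk settled the nonresonant case [2] and later the case of a generic resonant point [3]. He also showed that the monodromy operators themselves need not approach Stokes operators [4]. C. Lambert, C. Rousseau and J. Hurtubise treated nonresonant unfoldings over a full neighborhood in the parameter space [9, 10]. M. Klimeš did so for resonant $2\times2$ systems of Poincaré rank 1 [11], and T. Stoyanova studied particular reducible equations [12]. To my knowledge, no earlier result covers arbitrary formal types.

## 2. Main results

### 2.1. Levels. Multisummation Theorem

Directions $\theta=\arg t$ are taken on the universal cover of the punctured disc. For $h\ne j$ write
$$q_h-q_j=c_{hj}t^{-\kappa_{hj}}\bigl(1+O(t^{1/m})\bigr),\qquad \gamma_{hj}(\theta)=c_{hj}e^{-i\kappa_{hj}\theta},\qquad c_{hj}\neq0 .$$

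**Definition.** A direction $\theta$ is *real (imaginary) dividing* if some $\gamma_{hj}(\theta)$ is real (purely imaginary).

**Theorem 1** ([15, 16]). *To each direction $\theta$ that is not real dividing there corresponds the multisum $F^\theta$ of $\widehat F$. It is holomorphic and asymptotic to $\widehat F$ in a sector with bisector $\theta$ and opening greater than $\pi/k$. The matrix $Y^\theta=F^\theta t^LUt^Je^Q$ is a fundamental matrix of (1).*

*As $\theta$ varies, $Y^\theta$ changes only when $\theta$ crosses a real dividing direction $\sigma$. There it is multiplied on the right by a Stokes matrix $I+S_\sigma$. The block $(h,j)$ of $S_\sigma$ vanishes unless $h\neq j$ and $\gamma_{hj}(\sigma)<0$.*

*The span $Y_j^\theta$ of the $j$-th block of columns of $Y^\theta$ is preserved by meromorphic equivalences.*

For a set $S$ of indices put $Y^\theta_S=\bigoplus_{j\in S}Y^\theta_j$.

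**Definition.** Indices $h,j$ belong to the same *cluster* if $h=j$ or $\kappa_{hj}<N/2$.

This is an equivalence relation. For distinct clusters $C,D$, the leading term of $q_h-q_j$ is the same for all $h\in C$, $j\in D$.

### 2.2. Reduced systems and nondegenerate deformations

**Definition.** A system (1) is *reduced* if it has a formal fundamental matrix (2) with $\widehat F\in GL_n(\mathbb C[[t]])$.

**Remark 2.** Nonresonant systems are reduced. Every system is meromorphically equivalent to a reduced one: take for $\Gamma$ a sufficiently long partial sum of $\widehat F$. The coefficient matrix of the new system is $O(|t|^{-\deg Q-1-\delta})$ with $\delta<1$. Hence its Poincaré rank is the minimal possible one, $\lceil\deg Q\rceil$.

We consider deformations $(1_\varepsilon)$, $\varepsilon\ge0$, with $A(t,\varepsilon)$ holomorphic in $t$ and
$$A(t,\varepsilon)=A(t)+O(\varepsilon),\qquad p(t,\varepsilon)=t^N+O(\varepsilon),\qquad p(0,\varepsilon)=-b\varepsilon+o(\varepsilon),\quad b\ne0,\tag{3}$$
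uniformly in a fixed disc. These conditions hold for a generic smooth one-parameter deformation. They imply
$$\alpha_l(\varepsilon)=|b\varepsilon|^{1/N}\bigl(e^{i\varphi_l}+o(1)\bigr),\qquad \varphi_l=\frac{\arg b+2\pi l}{N}.$$

**Definition.** A deformation satisfying (3) is *nondegenerate* if none of $\varphi_0,\dots,\varphi_k$ is a real or imaginary dividing direction.

This excludes finitely many values of $\arg b$. For each $l$ we obtain two total orders on the indices:
$$h<j\iff\operatorname{Re}\gamma_{hj}(\varphi_l)<0,\qquad\qquad h\lhd j\iff\operatorname{Im}\gamma_{hj}(\varphi_l)<0 .$$
They compare $\operatorname{Re}q_j$ and $\operatorname{Im}q_j$, respectively, on the ray $\arg t=\varphi_l$ near $0$. Each induces an order on the clusters. We write $h\preceq_l j$ if $h$ and $j$ lie in one cluster and $h\le j$.

Fix a small annulus around $0$ and a base point in its universal cover. We identify the solution spaces of (1) and $(1_\varepsilon)$ on this cover by evaluation at the base point. Convergence of subspaces is understood in this sense.

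The operator $M_l$ is analytic continuation along the following loop. It leaves the annulus radially toward $\alpha_l$, with argument close to $\varphi_l$, goes around $\alpha_l$ counterclockwise, and returns.

**Lemma 1.** *For a nondegenerate deformation of a reduced system and small $\varepsilon>0$, the solution space has a unique $M_l$-invariant decomposition $\bigoplus_jE_j^l(\varepsilon)$, $\dim E^l_j=n_j$, with the following property. If $h\lhd j$, all eigenvalues of $M_l$ on $E_h^l$ have smaller moduli than all those on $E_j^l$.*

Thus the spaces $E_j^l$ are determined by $M_l$ and the formal type. Lemma 1 is proved in Subsection 3.2.

### 2.3. Stokes data are limits of monodromy data

**Theorem 2.** *Let $(1_\varepsilon)$ be a nondegenerate deformation of a reduced system (1). Then for all $l$ and $j$*
$$V_j^l(\varepsilon):=\bigoplus_{h\preceq_l j}E_h^l(\varepsilon)\ \longrightarrow\ V_j^l:=\bigoplus_{h\preceq_l j}Y_h^{\varphi_l},\qquad\varepsilon\to0 .$$

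**Corollary 1.** *There are fundamental matrices $Z_l(\varepsilon)\to Y^{\varphi_l}$ of $(1_\varepsilon)$ in which $M_l$ is block triangular with respect to $\preceq_l$. For $l<k$ the transition matrix $Z_l^{-1}Z_{l+1}$ tends to the ordered product of the Stokes matrices of the directions between $\varphi_l$ and $\varphi_{l+1}$. The transition from $Z_k$ back to $Z_0$ gives the remaining product, multiplied by the inverse formal monodromy. If all levels are at least $N/2$, then $M_l$ is block diagonal in $Z_l$.*

Indeed, take for the $j$-th block of columns of $Z_l$ the orthogonal projection to $V_j^l(\varepsilon)$ of the $j$-th block of $Y^{\varphi_l}$. In the nonresonant case this is the theorem of [2] for deformations satisfying (3).

Let $M$ be the monodromy of (1). It is the limit of the ordered product of the operators $M_l$. We call the collection $(M,\{V_j^l\})$ the *limit configuration*.

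**Theorem 3.** *Consider two reduced systems (1) with the same $N$ and $Q$, and their nondegenerate deformations with the same directions $\varphi_l$. The systems are meromorphically equivalent if and only if their limit configurations are isomorphic. This means that some linear isomorphism of the solution spaces conjugates $M$ to $\widetilde M$ and maps each $V_j^l$ onto $\widetilde V_j^l$.*

**Theorem 4.** *For all integers $N,\kappa$ with $1\le\kappa<N/2$ there is a reduced $2\times2$ system of Poincaré rank $N-1$ and level $\kappa$ with the following property. For some nondegenerate deformation, both eigenlines of $M_0$ tend to the same line.*

**Remark 3.** A system that is not reduced also has Fuchsian deformations from which its invariants are recovered in this way, if apparent singular points are allowed.

Write the change from Remark 2 as $\Gamma=P_1\operatorname{diag}(t^{d_1},\dots,t^{d_n})P_2$, with $P_1,P_2$ holomorphically invertible. Replace each $t^{d_j}$ by a product of $|d_j|$ factors $(t-\beta)^{\pm1}$. Choose all the points $\beta=\beta(\varepsilon)\to0$ distinct from each other and from the $\alpha_l$. Apply the resulting change to a nondegenerate deformation of the reduced system.

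The new systems are Fuchsian and converge to the original one outside $0$. The points $\beta$ are apparent, so the operators $M_l$ are unchanged. We make no claim about other deformations of nonreduced systems, or about degenerate values of $\arg b$.

## 3. Proof of Theorem 2

### 3.1. Scheme of the proof

Fix $l$ and omit it from the notation. Put $E_S=\bigoplus_{j\in S}E_j$. Theorem 2 follows from two lemmas.

**Lemma 2.** *For every index $j$ one has $E_{\{h\le j\}}\to Y^\varphi_{\{h\le j\}}$.*

**Lemma 3.** *For every cluster $C$ one has $E_C\to Y^\varphi_C$.*

Indeed, let $C$ be the cluster of $j$. Then $V_j(\varepsilon)=E_C\cap E_{\{h\le j\}}$. Every limit point of these spaces lies in $Y^\varphi_C\cap Y^\varphi_{\{h\le j\}}=V_j$ and has the same dimension as $V_j$. Hence it equals $V_j$.

Lemma 2 is proved in Subsection 3.3 by a cone field on the ray through $\alpha$. In Subsection 3.4 we separate the clusters on each side of this ray. In Subsection 3.5 we compute the monodromy from these two splittings and prove Lemma 3.

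### 3.2. The perturbed system in a sectorial chart. Proof of Lemma 1

Put
$$\rho=|\alpha|,\qquad x=t/\alpha,\qquad u=x^{-N},\qquad w=t^N/p(t,\varepsilon),\qquad\gamma_{hj}=\gamma_{hj}(\varphi).$$
The symbol $o(1)$ refers to $\varepsilon\to0$ and is uniform in $t$.

In the coordinate $x$, one root of $p$ equals $1$ and the others tend to the remaining $N$-th roots of unity. Therefore
$$w=\frac{1+o(1)}{1-u}\qquad\text{for }|\arg x|\le\pi/N.\tag{4}$$

Let $G=F^\theta t^LU$, considered in a closed subsector of the sector from Theorem 1. Since the system is reduced, both $\|G\|\,\|G^{-1}\|$ and $\|G^{-1}\dot G\|$ are $O(1/|t|)$. The change $z=Gy$ transforms (1) to
$$\dot y=\Lambda y,\qquad \Lambda=\dot Q+J/t.$$
It transforms $(1_\varepsilon)$ to
$$\dot y=w(\Lambda+R)y,\tag{5}$$
where
$$R=(1-w^{-1})G^{-1}\dot G+t^{-N}G^{-1}\bigl(A(t,\varepsilon)-A(t)\bigr)G .$$

Fix $c>0$. For $|t|\ge c\rho$ one has $1-w^{-1}=O(\rho/|t|)$. Also $\varepsilon=O(\rho^N)$. Hence for small $r$
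$$\|R\|\le\operatorname{const}\cdot\rho\,|t|^{-2},\qquad c\rho\le|t|\le r.\tag{6}$$
Finally, with $\kappa=\kappa_{hj}$ and $a=\kappa/N$, formula (4) gives
$$w(\dot q_h-\dot q_j)\,dt=a\gamma_{hj}\rho^{-\kappa}\bigl(1+O(|t|^{1/m})+o(1)\bigr)\frac{u^{a-1}du}{1-u}.\tag{7}$$

**Proof of Lemma 1.** Take $\theta=\varphi$. The residue of (5) at $\alpha$ is $\nu(\Lambda+R)(\alpha)$, where
$$\nu=\frac{\alpha^N}{\dot p(\alpha)}=(1+o(1))\frac{\alpha}{N}.$$
By (6), it differs by a bounded matrix from the diagonal matrix with eigenvalues $\lambda_j=\nu\dot q_j(\alpha)$. These satisfy
$$\lambda_h-\lambda_j=-a\gamma_{hj}\rho^{-\kappa}(1+o(1)).$$
By nondegeneracy, the imaginary parts of these differences tend to infinity.

So the spectrum of the residue consists of $s$ groups, the $j$-th at bounded distance from $\lambda_j$. The spectral subspace of the $j$-th group tends to the $j$-th coordinate block. Eigenvalues from different groups do not differ by integers. Hence near $\alpha$ the system splits holomorphically into $s$ Fuchsian systems, whose residues have these groups as spectra [18, §16].

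Let $E_j$ be the solution space of the $j$-th summand. An eigenvalue $\lambda$ of the residue gives a monodromy eigenvalue of modulus $e^{-2\pi\operatorname{Im}\lambda}$. This yields the stated order, and the gaps between the moduli give uniqueness. $\square$

The proof also shows that, as $t\to\alpha$, the space of values $E_j(t)$ tends to the $j$-th spectral subspace of the residue.

### 3.3. Convergence of the radial flags. Proof of Lemma 2

Take $\theta=\varphi$. Write $y=(y',y'')$, where $y'$ consists of the blocks $h\le j$. Consider the cone
$$\mathcal K=\{|y''|\le|y'|\}$$
over the segment $\arg t=\arg\alpha$, $\rho<|t|\le r$, oriented outward.

On this segment $u\in(0,1)$ and $du<0$. Let $h\le j<g$, so that $\operatorname{Re}\gamma_{hg}<0$. For small $r$ and $\varepsilon$, formula (7) gives
$$\operatorname{Re}\bigl(w(\dot q_h-\dot q_g)\,dt\bigr)\ge\eta\,|w|\,|t|^{-\kappa_*-1}|dt|.$$
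Here $\kappa_*>0$ is the smallest level, and $\eta>0$ does not depend on $r$ or $\varepsilon$.

By (6), the remaining terms of (5) are $O(|w|/|t|)$. Thus on the boundary of $\mathcal K$ a nonzero solution satisfies
$$\frac{d}{d|t|}\ln\frac{|y''|}{|y'|}\le|w|\Bigl(-\eta|t|^{-\kappa_*-1}+\frac{\operatorname{const}}{|t|}\Bigr)<0,$$
provided $r$ is small. So the cone field is invariant.

Near $\alpha$, the space $E_{\{h\le j\}}(t)$ lies in $\mathcal K$, by the end of Subsection 3.2. Hence it lies in $\mathcal K$ over the whole segment.

Let $V$ be a limit point of the spaces $E_{\{h\le j\}}$ in the Grassmannian. It consists of solutions $y=t^Je^Qv$ of the unperturbed system that lie in $\mathcal K$ for $\arg t=\varphi$, $0<|t|\le r$. If $v$ had a nonzero block with index greater than $j$, then $|y'|/|y''|$ would tend to $0$ as $t\to0$. Therefore $V\subset Y^\varphi_{\{h\le j\}}$, and the dimensions agree. Lemma 2 is proved. $\square$

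### 3.4. Separation of the clusters over half-sectors

Choose directions $\theta^\pm$, not real dividing, close to $\varphi\pm\frac\pi{2N}$. Since $N>k$, we can arrange that:

- $|\theta^\pm-\varphi|<\frac{\pi}{2k}$;
- the sector of $F^{\theta^\pm}$ contains a neighborhood of the directions between $\varphi$ and $\varphi\pm\frac\pi N$.

Put $G^\pm=F^{\theta^\pm}t^LU$ and
$$\Sigma^\pm(c,r)=\Bigl\{0\le\pm\arg x\le\frac\pi N-c,\quad |x|\ge c,\quad |x-1|\ge c,\quad |t|\le r\Bigr\}.$$

**Lemma 4.** *For every small $c>0$ there is an $r>0$ such that the following holds for small $\varepsilon$. There is a change $y=(I+X^\pm)\hat y$ with $X^\pm=O(\rho)$, continuous on $\Sigma^\pm(c,r)$ and holomorphic inside. It transforms (5), written for $G=G^\pm$, to a system of the same form that satisfies (6) and is block diagonal with respect to the clusters.*

The proof uses the complex time of a level.

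**Remark 4.** For $0<a<1$ put
$$\tau(x)=\int_0^{u}\frac{v^{a-1}dv}{1-v},\qquad u=x^{-N}.$$
The half-sector $0\le\arg x\le\pi/N$ corresponds to the lower half-plane of $u$. By the Schwarz–Christoffel formula, $\tau$ maps it conformally onto the convex half-strip
$$\{-\pi a\le\arg\tau\le0,\ \ \operatorname{Im}\tau\ge-\pi\}.$$
The points $x=\infty,\,1,\,0$ go to $0,\ \infty,\ \pi\cot\pi a-\pi i$, respectively. The interval $0<x<1$ goes to the side
$$\{\sigma-\pi i:\ \sigma>\pi\cot\pi a\}.$$
For the other half-sector the picture is complex conjugate.

**Proof of Lemma 4.** We treat the sign $+$. The other case is symmetric.

We separate one level at a time, starting from the highest. Consider a diagonal block already obtained, and suppose its highest level $\kappa$ is at least $N/2$. Divide its indices into classes by the relation $\kappa_{hj}<\kappa$. It suffices to prove the following step.

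*Given $c$, there is a $c'>0$, depending only on $c$ and $Q$, with this property. If the block satisfies (6) on some $\Sigma^+(c',r')$, then its classes can be separated on some $\Sigma^+(c,r)$ by a change $I+O(\rho)$ that preserves (6).*

There are finitely many steps. So the numbers $c$ can be chosen in the reverse order, and then the radii in the direct order.

We look for a matrix $X$ that is off-diagonal with respect to the classes. The new system is $\dot{\hat y}=w(\Lambda+\widehat R)\hat y$, with $\widehat R=(R(I+X))^{\rm diag}$, provided that
$$w^{-1}\dot X=\Lambda X-X\Lambda+(R(I+X))^{\rm off}-X\widehat R.\tag{8}$$
If $\|X\|\le1$, then $\widehat R$ satisfies (6).

Put $a=\kappa/N$ and $\zeta=\rho^{-\kappa}\tau$. By (7), the block of (8) that corresponds to a pair of classes takes the form
$$\frac{dX_{\rm bl}}{d\zeta}=a\gamma X_{\rm bl}+(\ell X)_{\rm bl}+\mathcal N(X)_{\rm bl}.\tag{9}$$
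Here $\gamma$ is the number $\gamma_{hj}$ of this pair, and $\ell$ is a linear operator of norm $O(|t|^{1/m})+o(1)$. On the ball $\|X\|\le1$, the term $\mathcal N$ and its Lipschitz constant are $O(|t|^{\kappa+1}\|R\|)$. This is $O(\rho)$, by (6) and the inequality $\kappa\ge N/2\ge1$.

We solve (9) on the convex polygon
$$P=\bigl\{-\beta\le\arg\zeta\le0,\ \ \operatorname{Im}\zeta\ge-\pi\rho^{-\kappa},\ \ \operatorname{Re}\zeta\le b_1\rho^{-\kappa},\ \ \operatorname{Re}(e^{i\beta'}\zeta)\ge b_2\bigr\}.$$
Take $\beta<\pi a$ close to $\pi a$, take $\beta'$ close to $\beta/2$, and take $b_1$ large. By Remark 4, for a suitable $c'$ we then have
$$\Sigma^+(c,r)\subset\zeta^{-1}(P)\subset\Sigma^+(c',r'),$$
provided $b_2$ is large in terms of $r'$, and $r$ is small in terms of $b_2$. Moreover, $\sup|t|$ over $\zeta^{-1}(P)$ can be made arbitrarily small by increasing $b_2$.

We also require that no function $\operatorname{Re}(\gamma\zeta)$ be constant on a side of $P$. For the horizontal and vertical sides this is the nondegeneracy condition. For the other two sides it holds for generic $\beta,\beta'$.

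Each function $\operatorname{Re}(a\gamma\zeta)$ now attains its maximum on $P$ at a single vertex $\zeta_\gamma$. By convexity,
$$\operatorname{Re}\bigl(a\gamma(\zeta-\zeta_\gamma)\bigr)\le-\eta|\zeta-\zeta_\gamma|,\qquad\zeta\in P,$$
where $\eta>0$ depends only on the numbers $a\gamma$ and the directions of the sides.

Consider the space of functions continuous on $P$ and holomorphic inside, with the supremum norm. Integration along segments shows that the operator
$$(\mathcal Ig)(\zeta)=\int_{\zeta_\gamma}^{\zeta}e^{a\gamma(\zeta-\xi)}g(\xi)\,d\xi$$
has norm at most $1/\eta$ on this space. Let $\mathcal I$ act on each block with its own $\gamma$.

For large $b_2$ and small $\varepsilon$, the map $X\mapsto\mathcal I(\ell X+\mathcal N(X))$ is a contraction of the unit ball, and it moves $0$ by $O(\rho)$. Its fixed point solves (9) and is $O(\rho)$. The step, and hence Lemma 4, is proved. $\square$

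### 3.5. Factorization of the monodromy. Proof of Lemma 3

Let $C\lhd D$ be clusters. Denote the corresponding constants by $\kappa$, $a$, $\gamma=\gamma_{CD}$, so that $\operatorname{Im}\gamma<0$. Since $a\ge\frac12$, one has $\cot\pi a\le0$. By Remark 4 there is a point $x_{CD}\in(0,1)$ at which the values of $\tau$, reached through the two half-sectors, are
$$\sigma\mp\pi i,\qquad\text{with}\quad|\sigma\operatorname{Re}\gamma|<\pi|\operatorname{Im}\gamma|.$$
This is the place where the threshold $N/2$ is essential.

Choose a segment $\Delta\subset(0,1)$ containing all the points $x_{CD}$. Apply Lemma 4 with $c$ so small that both domains contain $\alpha\Delta$. Put $t_0=r\alpha/\rho$.

Let $T^\pm=\operatorname{diag}(T_C^\pm)$ be the fundamental matrices of the two split systems with $T^\pm(t_0)=t_0^Je^{Q(t_0)}$. Then
$$Z^\pm=G^\pm(I+X^\pm)T^\pm$$
are fundamental matrices of $(1_\varepsilon)$. Evaluating at $t_0$, we see that $Z^\pm\to Y^{\theta^\pm}$.

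**Step 1: growth of the blocks.** We claim that for $C\lhd D$, at the point $t=\alpha x_{CD}$,
$$\|T_C^+\|\,\|(T_D^+)^{-1}\|\to0,\qquad\|T_D^-\|\,\|(T_C^-)^{-1}\|\to0.\tag{10}$$

Go from $t_0$ radially to $2\alpha$, and then to $x_{CD}$ along a fixed arc of the $x$-plane in the relevant half-sector. Pick $h\in C$ and $j\in D$, and remove the scalar factors $\exp\int w\dot q_h\,dt$ and $\exp\int w\dot q_j\,dt$ from the two blocks.

What remains are systems with coefficients $O(|t|^{-\kappa'-1})$ for some $\kappa'\in(0,N/2)$. Their fundamental matrices and the inverses have norms at most $\exp o(\rho^{-N/2})$. By (7),
$$\operatorname{Re}\int w(\dot q_h-\dot q_j)\,dt=a\rho^{-\kappa}\bigl(\sigma\operatorname{Re}\gamma\pm\pi\operatorname{Im}\gamma+o(1)\bigr).$$
The bracket has a negative limit for the sign $+$ and a positive limit for the sign $-$. Since $\kappa\ge N/2$, this proves (10).

**Step 2: the transition matrix.** On $\alpha\Delta$ one has $Z^+=Z^-K$ with a constant matrix $K$. Explicitly,
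$$K=(T^-)^{-1}B\,T^+,\qquad B(t)=(I+X^-)^{-1}(G^-)^{-1}G^+(I+X^+).$$
The functions $F^{\theta^\pm}$ have the same asymptotic series near the direction $\varphi$. Hence $B\to I$ uniformly on $\alpha\Delta$.

Order the clusters by $\lhd$ and take the block Gauss decomposition $B=B_1B_0B_2$. Here $B_1$ is upper unipotent, $B_0$ is block diagonal and $B_2$ is lower unipotent. All three factors tend to $I$. Then $K=K_1K_0K_2$, where
$$K_1=(T^-)^{-1}B_1T^-,\qquad K_0=(T^-)^{-1}B_0T^+,\qquad K_2=(T^+)^{-1}B_2T^+ .$$

This is the Gauss decomposition of the constant matrix $K$. By its uniqueness, **the three factors do not depend on $t\in\alpha\Delta$**. We may therefore estimate the blocks that belong to each pair $C\lhd D$ at that pair's own point $\alpha x_{CD}$. By (10),
$$K_1\to I,\qquad K_2\to I,\qquad\|K_{0,C}\|\,\|K_{0,D}^{-1}\|\to0\quad\text{for }C\lhd D.\tag{11}$$

The loop that goes from $t_0$ through $\Sigma^+$ to $\alpha\Delta$ and returns through $\Sigma^-$ defines $M_l$. So $M_lZ^+=Z^-K$. Putting $W^+=Z^+K_2^{-1}$ and $W^-=Z^-K_1$, we obtain
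$$M_l=W^-K_0(W^+)^{-1},\qquad W^\pm\to Y^{\theta^\pm}.\tag{12}$$

**Step 3: identification of the limit flags.** Suppose that $\gamma_{hj}(\psi)<0$ for some direction $\psi$ between $\varphi$ and $\theta^\pm$. Then
$$\gamma_{hj}(\varphi)=-|c_{hj}|e^{i\kappa_{hj}(\psi-\varphi)},\qquad |\kappa_{hj}(\psi-\varphi)|<\pi/2.$$
Hence $h\lhd j$ for the sign $+$, and $h\rhd j$ for the sign $-$. By Theorem 1, for every cluster $C$,
$$Y^{\theta^+}_{\{D\lhd C\}}=Y^\varphi_{\{D\lhd C\}}=:V',\qquad Y^{\theta^-}_{\{D\unrhd C\}}=Y^\varphi_{\{D\unrhd C\}}=:V''.$$
In particular, $V'$ and $V''$ are complementary.

**Step 4: convergence.** Let $\mathcal U$ be a compact neighborhood of $V''$ in the Grassmannian, consisting of subspaces transversal to $V'$.

For $\Pi\in\mathcal U$, the space $(W^+)^{-1}\Pi$ is a graph of uniformly bounded slope over the blocks $D\unrhd C$. By (11), after applying $K_0$ the slope tends to $0$. By (12), the set $M_l(\mathcal U)$ shrinks to $V''$ as $\varepsilon\to0$. In particular, it is contained in $\mathcal U$.

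Now fix $\varepsilon$ and choose $\Pi\in\mathcal U$ transversal to $E_{\{D\lhd C\}}$. By Lemma 1, the iterates of $\Pi$ under $M_l$ converge to $E_{\{D\unrhd C\}}$. This space therefore belongs to the compact set $M_l(\mathcal U)$. Thus
$$E_{\{D\unrhd C\}}\to Y^\varphi_{\{D\unrhd C\}}.$$

The same argument for $M_l^{-1}$, applied with the cluster following $C$, gives
$$E_{\{D\unlhd C\}}\to Y^\varphi_{\{D\unlhd C\}}.$$
(For the last cluster this is trivial.) The space $E_C$ is the intersection of these two spaces. Comparing dimensions as in Subsection 3.1, we get $E_C\to Y_C^\varphi$. Lemma 3 and Theorem 2 are proved. $\square$

## 4. Completeness and sharpness

### 4.1. Proof of Theorem 3

A meromorphic equivalence conjugates the monodromies and preserves the spaces $Y_j^\theta$. By Theorem 2, it induces an isomorphism of the limit configurations.

Conversely, let an isomorphism be given. Let $H(t)$ be the matrix function that sends the value at $t$ of each solution to the value at $t$ of its image. It is holomorphic and invertible. It is single-valued in the punctured disc, because the isomorphism conjugates the monodromies. It satisfies
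$$t^N\dot H=\widetilde AH-HA,$$
so $\|H\|\le\exp(\operatorname{const}\cdot|t|^{-k})$. We must show that $H$ is meromorphic at $0$.

Write $H=\widetilde Y^{\varphi_l}H_l(Y^{\varphi_l})^{-1}$ with a constant matrix $H_l$. Since the spaces $V_j^l$ are preserved, the block $(h,j)$ of $H_l$ vanishes unless $h\preceq_lj$. Choose $\kappa_0\in(0,N/2)$ greater than all the levels that are less than $N/2$. Theorem 1 gives two estimates near $0$:

(a) $\|H\|\le\exp(\operatorname{const}\cdot|t|^{-\kappa_0})$ in each sector $|\arg t-\varphi_l|\le\frac\pi{2k}$;

(b) $H$ has at most power growth on each ray $\arg t=\varphi_l$.

The gaps between the sectors in (a) have opening $\frac{2\pi}N-\frac\pi k<\frac\pi k$. In a gap with bisector $\psi$, consider
$$H\exp\bigl(-b_0(e^{-i\psi}t)^{-\kappa_0}\bigr).$$
Since $\kappa_0\pi/N<\pi/2$, this function is bounded on the sides of the gap for large $b_0>0$. It has order at most $k$. By the Phragmén–Lindelöf theorem it is bounded in the gap. Thus estimate (a) holds in the whole punctured disc.

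The sectors between consecutive rays $\varphi_l$ have opening $\frac{2\pi}N<\frac\pi{\kappa_0}$. By (b) and a second application of the Phragmén–Lindelöf theorem, $t^dH$ is bounded for some integer $d$. Hence $H$ is meromorphic. $\square$

### 4.2. Proof of Theorem 4

Put $a=\kappa/N<\frac12$. Since $N-\kappa\ge2$, we can choose $d\in\{0,1\}$ so that
$$\nu=\frac{N+d+1}{N-\kappa}\notin\mathbb Z.$$
Let $\gamma=-e^{i\delta}$ with small $\delta\ne0$, so that $\operatorname{Re}(\gamma e^{\mp i\pi a})<0$. Consider the system
$$\dot z_1=\dot q_1z_1+t^dz_2,\qquad\dot z_2=\dot q_2z_2,\qquad q_1=t^{-k}+\gamma t^{-\kappa},\quad q_2=t^{-k}.$$
It is reduced, with an upper unipotent series $\widehat F$. Write it in the form (1) and deform it by $p=t^N-\varepsilon$, keeping $A$ fixed. For generic $\delta$ the deformation is nondegenerate. Here $\alpha_0=\rho=\varepsilon^{1/N}$.

One eigenline of $M_0$ is $z_2=0$. On the other, the ratio $f=z_1/z_2$ is the solution of
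$$\dot f=\dot\Phi f+wt^d,\qquad\Phi=a\gamma\rho^{-\kappa}\tau,$$
that is holomorphic at $\rho$. This solution is holomorphic in the closed sector $|\arg t|\le\pi/N$, including its vertex.

Let $t^\pm=re^{\pm i\pi/N}$, and let $\Phi^\pm$ be the branches of $\Phi$ in the two half-sectors. Integration along the sides of the sector gives
$$f(t^\pm)e^{-\Phi^\pm(t^\pm)}=e^{-\Phi^\pm(0)}\bigl(f(0)+I^\pm\bigr),\qquad I^\pm=\int_0^{t^\pm}e^{\Phi^\pm(0)-\Phi^\pm(t)}\,w\,t^d\,dt.$$
The values $\Phi^\pm(t^\pm)$ are bounded as $\varepsilon\to0$. By Remark 4,
$$\Phi^\pm(0)=\frac{\pi a}{\sin\pi a}\,\gamma e^{\mp i\pi a}\rho^{-\kappa},$$
so both factors $e^{-\Phi^\pm(0)}$ are exponentially large.

Suppose that $f(r)$ is bounded along a sequence $\varepsilon\to0$. Then so are $f(t^\pm)$. Hence both numbers $f(0)+I^\pm$ are exponentially small, and so is $I^+-I^-$.

On the other hand, consider the exponent in $I^\pm$. Its real part decreases along the path, and $|w|\le1$ there. For $|t|\ll\rho$,
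$$w\sim-\frac{t^N}{\rho^N},\qquad\Phi^\pm(0)-\Phi^\pm(t)\sim-\frac{\kappa\gamma}{N-\kappa}\,\frac{t^{N-\kappa}}{\rho^N}.$$
Laplace's method at the endpoint $0$ yields
$$I^\pm=-\frac{\Gamma(\nu)}{N-\kappa}\Bigl(\frac{-\kappa\gamma}{N-\kappa}\Bigr)^{-\nu}e^{\pm i\pi\nu}\rho^{N(\nu-1)}(1+o(1)).$$
Since $\sin\pi\nu\ne0$, the difference $I^+-I^-$ has the exact order $\rho^{N(\nu-1)}$. This is a contradiction.

Therefore $f(r)\to\infty$, and the second eigenline tends to the line $z_2=0$. $\square$
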